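\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm, right=3cm, top=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hull}{\textup{hull}}
\newcommand{\odd}{\textup{odd}}

\title{Baire measurable matchings by deleting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kastner and Lyons that a Borel graph with non-amenable vertex-transitive components has a Baire measurable perfect matching. We go through the edges in a generic order and delete each one that a perfect matching can do without. One application of Tutte's theorem shows that the surviving edges form a perfect matching. The same rule gives the computable version of the theorem.
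\end{abstract}

\section{Introduction}

This paper concerns perfect matchings of Borel graphs on Polish spaces, when a meager union of components may be discarded. Its purpose is to give a simpler proof of the following result, in which the degree and the expansion constant may vary from one component to another.

\begin{theorem}[Kastner--Lyons \cite{KL}]\label{main}
Suppose that all components of a Borel graph $G$ on a Polish space are infinite, of bounded degree, non-amenable and vertex-transitive. Then the restriction of $G$ to some comeager invariant Borel set has a Borel perfect matching.
\end{theorem}

\begin{corollary}\label{maincor}
If a finitely generated non-amenable group acts freely by Borel maps on a Polish space, then each Schreier graph of the action has a Borel perfect matching on some comeager invariant Borel set.
\end{corollary}

The bipartite case goes back to Marks and Unger \cite{MU}, whose strategy is followed in \cite{KL}, the only earlier proof of Theorem~\ref{main} known to us. There a matching is built in stages, by choosing partners for sparse sets of vertices and removing the matched pairs. To keep going, one carries along a two-parameter strengthening of Tutte's condition, whose parameters deteriorate at each stage. Most of the work is a case analysis showing that this condition is preserved \cite[Lemma~3.5]{KL}.

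Our proof carries no condition from stage to stage and chooses no partners. We assign ranks in $\Nat$ to the edges, so that edges of equal rank are far apart, and apply one rule:
\begin{quote}
\emph{Delete an edge if some perfect matching avoids both it and all deleted edges of smaller rank.}
\end{quote}
Only the final outcome has to be checked. If the deletions destroyed all perfect matchings, Tutte's theorem would give a finite connected obstruction. No vertices have been removed, so a degree count in the original graph shows that the deleted edges are dense in this obstruction. By sparseness, just one of them has the highest rank, and the rule would not have deleted that edge.

The same rule proves the effective form of the theorem.

\begin{theorem}[Kastner--Lyons \cite{KL}]\label{maincomp}
A computable, locally finite, vertex-transitive graph with non-amenable components has a computable perfect matching.
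\end{theorem}

Section~\ref{sec:pm} contains the whole proof of Theorem~\ref{main}, and Section~\ref{sec:comp} deduces Theorem~\ref{maincomp}. Section~\ref{sec:compare} shows that the argument also recovers the general Tutte-type and Hall-type theorems of \cite{KL} and \cite{MU}.

Several ingredients are borrowed. The generic sparse sets, and the use of disjoint balls to bound their density in a connected set, come from \cite{MU}, as does the distinction between meeting such a set once and meeting it twice. The bound on edge cuts in vertex-transitive graphs is \cite[Lemma~2.3]{CL}; for finite graphs it is due to Mader \cite{Mader}. Our degree count is that of \cite[Lemma~3.6]{KL} with a term added for deleted edges, in the spirit of Plesn\'{\i}k's theorem \cite{Plesnik} on perfect matchings that avoid prescribed edges. The rule resembles Kruskal's reverse-delete algorithm for spanning trees \cite{Kruskal}. Our contribution is the use of this rule in the Borel setting and its direct verification. The proof of Theorem~\ref{main} quotes only Tutte's theorem and standard descriptive set theory.

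\section{Notation}

Graphs are simple and locally finite, and edges are unordered pairs. For $X\subseteq V(G)$, the graph $G-X$ results from removing the vertices in $X$. For $D\subseteq E(G)$, the graph $G\setminus D$ results from removing the edges in $D$ and keeping all vertices. An \textbf{odd component} is a finite component with an odd number of vertices. A set of vertices is \textbf{connected} if it induces a connected subgraph of $G$, and \textbf{invariant} if it is a union of components of $G$. The \textbf{distance} between two edges is the least distance in $G$ from an endpoint of one to an endpoint of the other.

An edge \textbf{touches} a set $H$ of vertices if it has an endpoint in $H$. We write $D_H$ for the set of edges in $D$ that touch $H$, and $\partial H$ for the set of edges of $G$ with exactly one endpoint in $H$. A matching \textbf{covers} $H$ if each vertex of $H$ lies on one of its edges, and it is \textbf{perfect} if it covers $V(G)$. An infinite connected graph of bounded degree is \textbf{non-amenable} if its \textbf{expansion constant}
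\[
\delta=\inf\big\{|\partial F|/|F| : F\subseteq V(G)\text{ finite and nonempty}\big\}
\]
is positive.

In a locally finite Borel graph, quantifying over the finite sets of vertices or edges of a component preserves Borelness, by the Lusin--Novikov theorem \cite[18.10]{Kechris}. In particular, the expansion constant of the component of $x$ is a Borel function of $x$.

\section{Perfect matchings}\label{sec:pm}

We need the following direction of Tutte's theorem for locally finite graphs.

\begin{theorem}[Tutte \cite{Tutte}]\label{tutte}
If a locally finite graph $G$ has no perfect matching, then there is a finite $X\subseteq V(G)$ such that $G-X$ has more than $|X|$ odd components.
\end{theorem}

We first show that the deletion rule succeeds in any graph whose perfect matchings can only be destroyed by deleting edges densely somewhere (Theorem~\ref{BM}). We then check that non-amenable vertex-transitive graphs are of this kind (Lemma~\ref{transitive}).

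\begin{definition}
Let $\ve>0$. A graph $G$ is \textbf{$\ve$-resilient} if, whenever $D\subseteq E(G)$ and $G\setminus D$ has no perfect matching, there is a finite connected set $H\subseteq V(G)$ such that no matching of $G\setminus D$ covers $H$, and $|D_H|>\ve|H|$.
\end{definition}

\begin{theorem}\label{BM}
Let $G$ be a locally finite Borel graph on a Polish space, and let $\ve\colon V(G)\to(0,\infty)$ be Borel and constant on components. If each component $K$ is $\ve(K)$-resilient, then $G$ has a Borel perfect matching on some comeager invariant Borel set.
\end{theorem}

Put $r_n=2^{n+1}/\ve$, so that $\sum_{n\geq0}1/r_n=\ve$. An \textbf{$\ve$-ranking} of a graph is a map from its edges to $\Nat$ such that distinct edges of rank $n$ are at distance at least $2r_n$. The next lemma is a version for edges of \cite[Lemma~3.1]{MU}, and we use the proof indicated there in a remark.

\begin{lemma}\label{ranking}
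For $G$ and $\ve$ as in Theorem~\ref{BM}, there are a comeager invariant Borel set $Y$ and a Borel map on the edges in $Y$ that is an $\ve(K)$-ranking of each component $K$ in $Y$.
\end{lemma}

\begin{proof}
For each $n$, join two distinct edges of a component if their distance is less than $2r_n$. This gives a locally finite Borel graph on $E(G)$, and every such graph has a Borel proper coloring $c_n\colon E(G)\to\Nat$ \cite[Proposition~4.5]{KST}. For $p\in\Nat^\Nat$, let $Y_p$ be the set of vertices $x$ such that every edge $e$ in the component of $x$ satisfies $c_n(e)=p(n)$ for some $n$. This condition is Borel in $(x,p)$, and $Y_p$ is invariant. For fixed $x$, it asks that $p$ lie in countably many dense open sets, one for each $e$. By the Kuratowski--Ulam theorem \cite[8.41]{Kechris}, some $Y_p$ is therefore comeager. Take $Y=Y_p$, and let the rank of $e$ be the least $n$ with $c_n(e)=p(n)$.
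\end{proof}

\begin{lemma}\label{deletion}
Let $G$ be an $\ve$-resilient graph with an $\ve$-ranking. Define $D\subseteq E(G)$ by recursion on rank: put $e$ in $D$ if and only if some perfect matching of $G$ avoids both $e$ and all edges of $D$ of smaller rank. Then $E(G)\setminus D$ is a perfect matching.
\end{lemma}

\begin{proof}
It suffices to find a perfect matching $M$ of $G\setminus D$. Indeed, $M$ then witnesses that every edge outside $M$ belongs to $D$, so $M=E(G)\setminus D$.

Suppose there is none, and let $H$ be given by resilience. Then $D_H$ is finite and nonempty. Let $e\in D_H$ have the largest rank, say $n$. The perfect matching that put $e$ in $D$ must contain some $e'\in D_H$, since otherwise its edges touching $H$ would cover $H$ in $G\setminus D$. As this matching avoids $e$ and all edges of $D$ of smaller rank, $e'$ is a second edge of rank $n$ touching $H$. Since $H$ is connected, $|H|\geq r_n$.

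Now fix $i\leq n$. For each edge of rank $i$ touching $H$, take an endpoint in $H$ and the open ball of radius $r_i$ around it. These balls are disjoint. Each contains at least $r_i$ vertices of $H$, because $H$ is connected and $|H|\geq r_i$. So at most $|H|/r_i$ edges of rank $i$ touch $H$. Summing over $i\leq n$ gives $|D_H|\leq\ve|H|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BM}]
Take $Y$ and the ranking from Lemma~\ref{ranking}, and apply Lemma~\ref{deletion} in each component $K$ in $Y$. By resilience, a graph $K\setminus S$ has a perfect matching if and only if each finite set of its vertices is covered by one of its finite matchings. So the rule quantifies only over finite sets within a component, and by induction on $n$ the deleted edges of rank $n$ form a Borel set. Hence the surviving edges form a Borel perfect matching on $Y$.
\end{proof}

It remains to verify resilience for the graphs of Theorem~\ref{main}.

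\begin{lemma}\label{transitive}
An infinite, connected, locally finite, vertex-transitive graph $G$ with expansion constant $\delta>0$ is $(\delta/2)$-resilient.
\end{lemma}

\begin{proof}
Let $d$ be the degree. We first recall why $|\partial F|\geq d$ for every finite nonempty $F$. Choose $F$ to minimize $|\partial F|$ and, subject to that, $|F|$. If an automorphism $g$ sends some vertex of $F$ into $F$, then the submodular inequality
\[
|\partial(F\cap gF)|+|\partial(F\cup gF)|\leq|\partial F|+|\partial(gF)|
\]
shows that $F\cap gF$ also has minimum boundary, so $gF=F$. By transitivity, all vertices of $F$ thus have the same number $k$ of neighbors outside $F$, and $k\geq1$ as $G$ is infinite and connected. Hence $d\leq k+|F|-1\leq k|F|=|\partial F|$.

Now suppose that $G\setminus D$ has no perfect matching. By Theorem~\ref{tutte}, there are a finite set $X$ and distinct odd components $C_1,\dots,C_m$ of $(G\setminus D)-X$ with $m>|X|$. Choose them so that
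\[
H=X\cup C_1\cup\dots\cup C_m
\]
is as small as possible. Some component of the subgraph induced on $H$ contains more of the $C_i$ than it contains vertices of $X$, and it could be used in place of $H$. So $H$ is connected. No matching of $G\setminus D$ covers $H$, as it would have to match a vertex of each $C_i$ into $X$.

Finally, put $C_0=V(G)\setminus H$, so that $\partial C_0=\partial H$. An edge leaving one of $C_0,\dots,C_m$ either ends in $X$ or joins two of these sets, and in the second case it lies in $D_H$. Therefore
\[
\delta|H|+dm\;\leq\;\sum_{i=0}^m|\partial C_i|\;\leq\;d|X|+2|D_H|.
\]
Since $m>|X|$, we get $|D_H|>\delta|H|/2$.
\end{proof}

Theorem~\ref{main} now follows from Theorem~\ref{BM}, with $\ve(K)$ equal to half the expansion constant of $K$. Corollary~\ref{maincor} is the special case in which the components are Cayley graphs of a non-amenable group.

\section{Computable matchings}\label{sec:comp}

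A locally finite graph on $\Nat$ is \textbf{highly computable} if the finite list of neighbors of a vertex can be computed from the vertex. This holds for every computable regular graph of finite degree.

\begin{theorem}\label{comp}
Every $\ve$-resilient highly computable graph $G$ has a computable perfect matching.
\end{theorem}

\begin{proof}
We may decrease $\ve$ to a positive rational. List the edges computably without repetition, and rank each edge by its position. No two edges share a rank, so this is an $\ve$-ranking. To run the rule of Lemma~\ref{deletion}, we only have to decide whether $G\setminus S$ has a perfect matching, for a given finite set $S$ of edges. By resilience, it has none exactly when some connected set $H$, touched by an edge of $S$ and of size less than $|S|/\ve$, is covered by no matching of $G\setminus S$. This is a finite search.
\end{proof}

The components of a vertex-transitive graph are isomorphic, and a disjoint union of $\ve$-resilient graphs is $\ve$-resilient. So Lemma~\ref{transitive} and Theorem~\ref{comp} give Theorem~\ref{maincomp}.

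\section{Comparison with earlier matching criteria}\label{sec:compare}

Kastner and Lyons obtain Theorem~\ref{main} from a general criterion of Tutte type \cite[Theorem~3.3]{KL}, and Marks and Unger prove one of Hall type \cite[Theorem~1.3]{MU}. Their hypotheses are those of (a) and (b) below, respectively, so both criteria are special cases of Theorem~\ref{BM}. Nothing in this section is needed for the results above.

Write $\odd(X)$ for the number of odd components of $G-X$, and $\hull_\odd(X)$ for the union of $X$ with these components. Write $N_G(F)$ for the set of neighbors of $F$ in $G$.

\begin{proposition}
Let $G$ be locally finite and let $\ve>0$.
\begin{enumerate}
\item[(a)] If $|X|\geq\odd(X)+\ve|\hull_\odd(X)|$ for all finite $X\subseteq V(G)$, then $G$ is $(\ve/4)$-resilient.
\item[(b)] If $G$ is bipartite and $|N_G(F)|\geq(1+\ve)|F|$ for every finite subset $F$ of either side, then $G$ is $(\ve/2)$-resilient.
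\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $G\setminus D$ has no perfect matching.

(a) Take $X$, $C_1,\dots,C_m$ and $H$ as in the second paragraph of the proof of Lemma~\ref{transitive}, which uses only local finiteness. Let $Z$ consist of $X$ and the endpoints of the edges in $D_H$. At most $2|D_H|$ of the $C_i$ meet $Z$, and the others are odd components of $G-Z$. Hence
\[
|Z|-\odd(Z)\leq\big(|X|+2|D_H|\big)-\big(m-2|D_H|\big)<4|D_H|.
\]
Every component of $G-Z$ that meets $H$ lies inside some $C_i$. For each such component of even size, add to $Z$ a leaf of one of its spanning trees. This leaves $|Z|-\odd(Z)$ unchanged and ensures that $H\subseteq\hull_\odd(Z)$. The hypothesis now gives $\ve|H|<4|D_H|$.

(b) By Hall's theorem for locally finite graphs, some finite subset $F$ of one side has $|N_{G\setminus D}(F)|<|F|$. If $F$ is minimal, then $H=F\cup N_{G\setminus D}(F)$ is connected. No matching of $G\setminus D$ covers $H$, and
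\[
(1+\ve)|F|\leq|N_G(F)|\leq|N_{G\setminus D}(F)|+|D_H|<|F|+|D_H|.
\]
Thus $|D_H|>\ve|F|>\ve|H|/2$.
\end{proof}

\end{document}
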